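\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\Ch}{\hat{\mathbb C}}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}\newcommand{\Hh}{\mathbb H}
\newcommand{\eps}{\varepsilon}\newcommand{\vt}{\vartheta}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\hd}{\operatorname{hd}}
\newcommand{\la}[1]{\langle #1\rangle}

\title{On Prime Ends and Computability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F50; Secondary 03D78, 30D40, 54F15}

\begin{document}

\begin{abstract}
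Let $P(z)=e^{2\pi i\theta}z+z^2$ have a Cremer point at the origin, where $\theta$ is computable. The Julia set of $P$ is then computable. We show that it nevertheless has a prime end with computable angle whose impression is not computable. This answers a question of Binder, Rojas and Yampolsky. The proof applies Rempe's characterization of local connectivity at a point to the postcritical set, which is locally connected at the Cremer point.
\end{abstract}

\maketitle

\section*{Historical comment}

Binder, Rojas and Yampolsky \cite{BRY} found quadratic polynomials for which a computable external angle has a non-computable impression. Their examples have Siegel disks, and the Julia sets themselves are not computable. In \cite[Section 6.3]{BRY} they ask whether such impressions can occur in a computable Julia set. They single out Cremer Julia sets as candidates, and note that too little was known about their impressions to decide the matter. To our knowledge the question has remained open.

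Degenerate impressions in Cremer Julia sets were studied in \cite{BO,BBCO}. The postcritical set has since been described by Cheraghi \cite{Ch} for rotation numbers of high type, and in \cite{DL,DLL,Lim} in general. We use these descriptions and the a priori bounds of Dudko and Lyubich \cite{DL}. The estimate in our Appendix is modelled on Yampolsky's proof of complex bounds for critical circle maps \cite{Ya}; compare also Petersen \cite{Pe}. Related bounds for preimages of Siegel disks were obtained by Dudko and Lim \cite{DLim}. Encoding a right-computable number as a radius is an idea of Braverman and Yampolsky \cite{BY}.

\section{Introduction}

Let $\theta\in(0,1)$ be an irrational number that is not a Brjuno number, and let
\[ P(z)=e^{2\pi i\theta}z+z^2 .\]
By Yoccoz's theorem \cite{Yo}, the origin is a Cremer point. The Julia set $J$ is then a continuum with empty interior and connected complement. If $\theta$ is computable, then so is $J$ \cite{BBY}. (The notions from computability that we need are recalled in Section \ref{sec:radius}.)

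The prime ends of $\Ch\setminus J$ are labelled by external angles $t\in\R/\Z$, and we write $I(t)$ for their impressions. Both $J$ and any compact piece of an external ray with computable angle can be drawn to any precision. One might therefore expect that $I(t)$ can be drawn as well. We show that this fails for every such polynomial.

\begin{thm}[Non-computable impressions]\label{thm:main}
Let $\theta$ be a computable non-Brjuno number, and let $r\in(0,1/4)$ be right-computable. Then there is a computable angle $t$ such that $I(t)$ is an arc with one endpoint at $0$, and
\[ \max\{|z|: z\in I(t)\}=r. \]
In particular, the computable Julia set $J$ contains a non-computable impression with computable angle.
\end{thm}

\begin{remark}
The description of the postcritical set that we use (Theorem \ref{thm:H}) is due to Cheraghi when $\theta$ is of high type, that is, when all partial quotients exceed a universal constant. This case already answers the question of \cite{BRY}: let $a_1$ be large and $a_{n+1}=a_1+2^{q_n}$. For other $\theta$, the description comes from the recent preprints \cite{DL,DLL,Lim}.
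\end{remark}

Although $J$ is not locally connected, the postcritical set $H$ is locally connected at the Cremer point. This single point is enough to control prime ends, because of the following result.

\begin{thm}[Rempe {\cite[Theorem 1.3]{Re}}]\label{thm:rempe}
Let $U\subset\Ch$ be a simply connected domain whose complement $K$ has more than one point. Suppose that $z_0\in\partial U$ has arbitrarily small connected neighborhoods in $K$, and let $p$ be a prime end whose impression contains $z_0$.

Then $z_0$ is \emph{strongly minimal} in $p$. That is, every sequence in $U$ that converges to $p$ without accumulating at $z_0$ lies on a curve in $U$ that converges to $p$ without accumulating at $z_0$.
\end{thm}

A strongly minimal point comes last in the order of priority of Ursell and Young \cite{UY}. Our construction keeps this end of an impression fixed at the Cremer point, and shortens the impression from the other end, step by step.

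To pass from the prime ends of $J$ to those of $H$, we need a definition. Let $\Psi$ and $\varphi$ be the conformal maps from $\{|w|>1\}$ onto $\C\setminus J$ and $\C\setminus H$ that fix $\infty$ with positive derivative. Set
\[ Q(t,\delta):=\{\Psi(e^{2\pi(y+ix)}): |x-t|<\delta,\ 0<y<\delta\},\quad\text{so that}\quad I(t)=\bigcap_{\delta>0}\overline{Q(t,\delta)}. \]

\begin{defn}[Confined angles]
An angle $t$ is \emph{confined} if the sets $\varphi^{-1}(Q(t,\delta))$ shrink to a point of the unit circle as $\delta\to0$.
\end{defn}

Our supply of confined angles comes from the rotation set of angle doubling (compare \cite{BS}). Define
\[ \tau(x):=\sum_{i\geq1}2^{-i}\lfloor x+i\theta\rfloor\quad\text{and}\quad t_k:=\tau(k\theta)\bmod 1\qquad(k\geq0). \]

\begin{thm}[Effective confinement]\label{thm:confined}
Let $\theta$ be a non-Brjuno number. For all $k,N\geq0$, there is a rational number $\delta(k,N)>0$ such that $\varphi^{-1}(Q(t_k,\delta(k,N)))$ lies in a closed disk of radius $2^{-N}$ centered on the unit circle. If $\theta$ is computable, then the function $\delta$ can be chosen to be computable.
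\end{thm}

\subsection*{Basic notation}
We write $\D_\eps$ for the open disk of radius $\eps$ about $0$, and $\Hh$ for the upper half-plane. The critical point of $P$ is $c$, the critical value is $v$, and $v_k:=P^k(v)$. Note that $|v|=1/4$. The set $H$ is the closure of $\{v_k:k\geq0\}$. The involution $\sigma(z):=2c-z$ satisfies $P\circ\sigma=P$.

\subsection*{Organization of the article}
Section \ref{sec:lc} describes $H$ and its prime ends, and collects two separation lemmas. In Section \ref{sec:pe} we determine the impressions $I(t_k)$. Theorem \ref{thm:main} is proved in Section \ref{sec:radius}. The proof of Theorem \ref{thm:confined} uses different methods and is given in the Appendix.

\section{Local connectivity at the Cremer point}\label{sec:lc}

Throughout, $\theta$ is a non-Brjuno number. The following facts are known.

\begin{thm}[The postcritical set]\label{thm:H}
\leavevmode
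\begin{enumerate}
\item[(a)] $H$ contains $0$ and $c$, and $P\colon H\to H$ is a homeomorphism.
\item[(b)] $H$ is a Cantor bouquet at $0$. That is, some homeomorphism of the plane fixes $0$ and takes $H$ to a set
$\{\rho e^{2\pi ix}:0\leq\rho\leq\varrho(x)\}$,
where $\varrho$ vanishes on a dense set, is positive on a dense set, and agrees at each point with its upper limit from either side.
\item[(c)] There is a sequence of bounded type numbers $\vt\to\theta$ for which the closed Siegel disks of $e^{2\pi i\vt}z+z^2$ converge to $H$ in the Hausdorff metric.
\end{enumerate}
\end{thm}

For $\theta$ of high type, (a) and (b) are \cite[Theorems A and C]{Ch}, and (c) follows from the semicontinuity of the postcritical set \cite{Ch19}. In general, $H$ is the Mother Hedgehog of \cite[Theorem 1.2]{DL}; see \cite{DLL} for this identification, \cite{DLL,Lim} for (b), and \cite[Section 1.2, Property (III)]{DL} for (c).

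The arcs of $H$ that correspond to the nondegenerate radial segments in (b) are called \emph{hairs}. For $z\in H$, we denote the arc in $H$ from $0$ to $z$ by $[0,z]$. Part (a) implies that
\begin{equation}\label{eq:preimage}
P^{-1}(H)=H\cup\sigma(H)\quad\text{and}\quad H\cap\sigma(H)=\{c\}.
\end{equation}

\begin{lem}[Hairs]\label{lem:hairs}
\leavevmode
\begin{enumerate}
\item[(a)] Every continuum in $H\setminus\{0\}$ lies in a single hair.
\item[(b)] If $z_j\to z$ in $H$, then $[0,z_j]\to[0,z]$. In particular, $0$ has arbitrarily small connected neighborhoods in $H$.
\item[(c)] The arcs $e_k:=[0,v_k]$ are pairwise distinct hairs.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) are clear in the radial model. In that model, an interior point of a hair is inaccessible from the complement, because longer hairs approach it from both sides. By \eqref{eq:preimage}, the arc $\sigma([0,c])$ meets $H$ only at $c$. So $c$ is the endpoint of a hair. The homeomorphism $P|_H$ fixes $0$, and hence preserves endpoints. Finally, the $v_k$ are distinct since $H$ is infinite.
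\end{proof}

\begin{prop}[Prime ends of $H$]\label{prop:onehair}
The impression of any prime end $p$ of $\Ch\setminus H$ lies in a single hair.
\end{prop}
\begin{proof}
If the impression omits $0$, this is Lemma \ref{lem:hairs}(a). Otherwise, $0$ is strongly minimal in $p$ by Lemma \ref{lem:hairs}(b) and Theorem \ref{thm:rempe}. Let $z,z'\neq0$ belong to the impression, and take a sequence that converges to $p$ and accumulates exactly at $z$ and $z'$. It lies on a curve that converges to $p$ and does not accumulate at $0$. The limit set of this curve is a continuum in $H\setminus\{0\}$ containing $z$ and $z'$. So these points belong to the same hair.
\end{proof}

\subsection*{Separation lemmas}
The set $\Ch\setminus J$ is connected and dense, so no compact subset of $J$ separates the sphere.

\begin{lem}[Intersections]\label{lem:unicoherent}
The intersection of two subcontinua of $J$ is connected.
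\end{lem}
\begin{proof}
Otherwise their union would separate the sphere, by Janiszewski's second theorem; see \cite{Ne}.
\end{proof}

\begin{lem}[Barriers]\label{lem:barrier}
Let $a\neq b$ be angles, and let $L\subset J$ be a continuum containing $I(a)\cup I(b)$. If $\{a,b\}$ separates the angles $s$ and $s'$, then no connected subset of $J\setminus L$ meets both $I(s)$ and $I(s')$.
\end{lem}
\begin{proof}
The domain $\Omega:=\Ch\setminus L$ is simply connected. The rays at angles $a$ and $b$, together with $\infty$, form an injective curve $\gamma$ that tends to $\partial\Omega$ in both directions. By the Jordan curve theorem, $\Omega\setminus\gamma$ has two components, and both have $\infty$ on their boundary. Hence the two sectors into which $\gamma$ divides $\Ch\setminus J$ lie in different components. The sets $I(s)\setminus L$ and $I(s')\setminus L$ then lie in different components too. Since $J\setminus L\subset\Omega\setminus\gamma$, the claim follows.
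\end{proof}

\section{Prime ends of the Julia set}\label{sec:pe}

We use the following standard facts; see \cite{Mi}. Impressions are continua, and they cover $J$. They satisfy $P(I(t))=I(2t)$ and $\sigma(I(t))=I(t+1/2)$. They are also upper semicontinuous: if $s_j\to s$ and $I(s_j)\ni z_j\to z$, then $z\in I(s)$.

The function $\tau$ is strictly increasing, with $\tau(x+1)=\tau(x)+1$ and
\begin{equation}\label{eq:tau}
2\tau(x)=\tau(x+\theta)+\lfloor x+\theta\rfloor .
\end{equation}
It is continuous at $k\theta$ for $k\geq0$, and has a jump of size $1/2$ at $-\theta$. Consequently:
\begin{itemize}
\item $2t_k=t_{k+1}$;
\item the sequence $(t_j)$ accumulates on each $t_k$ from both sides;
\item the sequence $(t_j)$ accumulates on both preimages of $t_0$ under doubling.
\end{itemize}

\begin{lem}[Confined impressions]\label{lem:confined}
If $t$ is confined, then $I(t)$ lies in a single hair of $H$.
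\end{lem}
\begin{proof}
By definition, $I(t)$ lies in the impression of one prime end of $\Ch\setminus H$. Apply Proposition \ref{prop:onehair}.
\end{proof}

\begin{prop}[The critical orbit]\label{prop:orbit}
Let $k\geq0$.
\begin{enumerate}
\item[(a)] $I(t_k)=e_k$.
\item[(b)] Every continuum $X\subset J\setminus\{0\}$ that contains $v_k$ lies in $e_k$.
\item[(c)] If $v_{k_j}\to z\in e_k\setminus\{0\}$, then $t_{k_j}\to t_k$.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem \ref{thm:confined} and Lemma \ref{lem:confined}, each $I(t_j)$ lies in a hair. Let $2s=t_0$. By upper semicontinuity, both $I(s)$ and $I(s+1/2)=\sigma(I(s))$ meet $H$. Thus $I(s)$ meets both $H$ and $\sigma(H)$. It is also connected and contained in $P^{-1}(H)$, so $c\in I(s)$ by \eqref{eq:preimage}. It follows that
\[ v_j\in I(t_j)\subset e_j\qquad\text{for all } j\geq0. \]

Let $X$ be as in (b). By Lemmas \ref{lem:unicoherent} and \ref{lem:hairs}(a), we have $X\cap H\subset e_k$. Given any angle $s\neq t_k$, choose $i,j\neq k$ such that $\{t_i,t_j\}$ separates $s$ from $t_k$. The continuum $L:=e_i\cup e_j$ contains $I(t_i)\cup I(t_j)$ and is disjoint from $X$. By Lemma \ref{lem:barrier}, $X$ does not meet $I(s)$. Since the impressions cover $J$, we obtain $X\subset I(t_k)\subset e_k$. This proves (b).

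Applying this to the subarcs of $e_k\setminus\{0\}$ that end at $v_k$, we see that each $z\in e_k\setminus\{0\}$ belongs to $I(t_k)$ and to no other impression. This gives (a), and (c) follows by upper semicontinuity.
\end{proof}

\section{The radius of an impression}\label{sec:radius}

We refer to \cite{BY} for background. A real number is \emph{computable} if some algorithm approximates it to within $2^{-n}$, given $n$. A compact set is computable if some algorithm approximates it in the same way by finite sets of rational points, in the Hausdorff metric. A number is \emph{right-computable} if it is the limit of a computable decreasing sequence of rationals. Every interval contains right-computable numbers that are not computable.

If $X$ is a computable compact set, then $\max_{z\in X}|z|$ is computable. So the last statement of Theorem \ref{thm:main} follows from the first.

\begin{proof}[Proof of Theorem \ref{thm:main}]
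Let $1/4>r_0>r_1>\cdots$ be a computable sequence of rationals tending to $r$. The points $v_k$ and the angles $t_k$ are computable, uniformly in $k$.

By Lemma \ref{lem:hairs}(b), there is a rational $\eps>0$ such that $[0,z]\subset\D_r$ whenever $z\in H$ and $|z|\leq\eps$. Set $J_0:=J\setminus\D_\eps$. Then:
\begin{equation}\label{eq:noreturn}
\text{\parbox{0.8\textwidth}{if two points of the same hair have modulus at least $r$, then the arc between them lies in $J_0$.}}
\end{equation}

Since $J$ is computable, we can compute a decreasing sequence of finite unions of closed dyadic squares that contain $J_0$ in their interiors and have intersection $J_0$. Call the connected components of these finite unions \emph{pieces}. A connected subset of $J_0$ that meets a piece lies in the interior of that piece. The pieces containing a point of $J_0$ decrease to the component of $J_0$ containing that point.

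We now compute integers $k_n$, pieces $W_n$, and open arcs $A_n\subset\R/\Z$ with rational end points. For $n\geq0$, they will satisfy
\begin{enumerate}
\item[(i)] $v_{k_n}\in W_n\subset W_{n-1}\cap\D_{r_n}$ and $|v_{k_n}|>r_{n+1}$;
\item[(ii)] $t_{k_n}\in A_n$ and $\overline{A_n}\subset A_{n-1}$;
\item[(iii)] the length of $A_n$ is less than $2^{-n}$ and less than $\delta(k_n,n)/2$.
\end{enumerate}
Start with $k_{-1}=0$, $W_{-1}=\C$ and $A_{-1}=\R/\Z$. At stage $n$, search for an integer $k$ and a piece $W$ with
\[ v_k\in\operatorname{int}W,\qquad W\subset W_{n-1}\cap\D_{r_n},\qquad |v_k|>r_{n+1},\qquad t_k\in A_{n-1}. \]
Each of these conditions can be confirmed in finite time if it holds. Let $(k_n,W_n)$ be the first pair found, and choose $A_n$ according to (ii) and (iii).

We must check that the search ends. Write $l:=k_{n-1}$, and fix $\rho\in(r_{n+1},r_n)$. Since $|v_l|>r_n$, there is a first point $z$ of modulus $\rho$ on $e_l$, counted from $0$. By \eqref{eq:noreturn}, $z$ lies in the interior of $W_{n-1}$. Choose points $v_k$ tending to $z$. Then $t_k\to t_l\in A_{n-1}$ by Proposition \ref{prop:orbit}(c), and
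\[ e_k\to[0,z]\subset\overline{\D_\rho} \]
by Lemma \ref{lem:hairs}(b). Fix one of these $k$ for which $t_k\in A_{n-1}$, $v_k\in W_{n-1}$, $|v_k|>r_{n+1}$ and $e_k\subset\D_{r_n}$. By Proposition \ref{prop:orbit}(b), the component of $J_0$ containing $v_k$ lies in $e_k$. So all sufficiently deep pieces containing $v_k$ lie in $W_{n-1}\cap\D_{r_n}$, as required.

The arcs $A_n$ shrink to a computable angle $t$. By (iii),
\[ Q\bigl(t,\delta(k_n,n)/2\bigr)\subset Q\bigl(t_{k_n},\delta(k_n,n)\bigr). \]
Hence $t$ is confined, and $I(t)$ lies in a single hair by Lemma \ref{lem:confined}.

Let $z_*$ be a limit point of $(v_{k_n})$. By upper semicontinuity, $I(t)$ contains $0$ and $z_*$. So $I(t)$ is an arc with an endpoint at $0$. By (i), we have $|z_*|=r$ and $z_*\in W_n$ for all $n$. If some $z\in I(t)$ had $|z|>r$, then \eqref{eq:noreturn} would give $z\in W_n\subset\D_{r_n}$ for all $n$, which is impossible. This proves the theorem.
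\end{proof}

\begin{remark}
Apart from $\theta$ and $(r_n)$, the algorithm uses only finitely many constants: $\eps$ and those of the Appendix. So the theorem holds for every non-Brjuno $\theta$ if computability is understood relative to an oracle for $\theta$.
\end{remark}

\appendix
\section*{Appendix: Proof of the confinement theorem}

We prove a uniform estimate for rotation numbers $\vt$ of bounded type, and then let $\vt\to\theta$. We assume that $\vt$ and $\theta$ share their first $n_1+2$ partial quotients, where $n_1$ is an absolute constant fixed below. The symbols $\lesssim$ and $\asymp$ involve constants that depend only on these partial quotients.

Let $a_n$ and $p_n/q_n$ be the partial quotients and convergents of $\vt$, and set $\ell_n:=|q_n\vt-p_n|$. Recall that $\ell_{n-1}=a_{n+1}\ell_n+\ell_{n+1}$.

\subsection*{The external model}
Let $f(z)=e^{2\pi i\vt}z+z^2$, with closed Siegel disk $Z$. It is classical \cite{Do} that $\partial Z$ is a Jordan curve through the critical point, on which $f$ is conjugate to the rotation by $\vt$. We have $f^{-1}(Z)=Z\cup Z'$, where $Z'$ meets $Z$ only at the critical point.

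Let $E(z):=e^{2\pi i\bar z}$, and let $\varphi_\vt$ be the exterior Riemann map of $Z$. Then $\psi:=\varphi_\vt\circ E\colon\Hh\to\C\setminus Z$ is a universal covering, and it extends continuously to $\R$. Let $F\colon\R\to\R$ be the lift of $f|_{\partial Z}$ with translation number $\vt$. From now on, $c\in[0,1)$ denotes the real point over the critical point, and $v:=F(c)$. There is an increasing homeomorphism $y\mapsto\la y$ of $\R$ with
\[ \la0=c,\qquad \la{y+1}=\la y+1,\qquad F(\la y)=\la{y+\vt}. \]
We write $\la{y,y'}$ for the interval between $\la y$ and $\la{y'}$, and call $|y-y'|$ its \emph{combinatorial length}.

The inverse of $f$ lifts to a conformal map $G$ from $\Hh$ onto $\Hh\setminus\psi^{-1}(Z')$. It extends continuously to $\overline\Hh$, and we normalize it so that
\[ G(z+2)=G(z)+1\quad\text{and}\quad G=F^{-1}\text{ on }[v,v+1]. \]
The other lifts are $G_j(z):=G(z+j)$, and $G_j=F^{-1}$ on $[v+j,v+j+1]$. Call an interval $[v+i,v+i+1]$ \emph{even} or \emph{odd} for $G_j$ according to the parity of $i-j$. Then $G_j$ is real on even intervals. It wraps each odd interval around a lift of $\partial Z'$, which is attached to $\R$ at a point of $c+\Z$, called the \emph{root}.

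To \emph{pull back along} $x\in\R$ means to apply the branch $G_j$ with $x\in(v+j,v+j+1)$, then the branch determined in the same way by $F^{-1}(x)$, and so on. This commutes with integer translations.

Suppose that a composition $\Phi$ of branches is real on an open interval $T$. By reflection, $\Phi$ is univalent on $\C\setminus(\R\setminus T)$, so Koebe's theorems apply. Let $D(T)\subset\overline\Hh$ be the half-disk with diameter $T$, without its bounding semicircle. Let $\hd(w,x):=|w-x|^2/\im w$, with $\hd(x,x):=0$. The lemmas of Schwarz and Julia give
\begin{equation}\label{eq:julia}
\Phi(D(T))\subset D(\Phi(T))\quad\text{and}\quad \hd(\Phi(w),\Phi(x))\leq\Phi'(x)\hd(w,x)\quad(x\in T).
\end{equation}
Note that $|w-x|\leq\hd(w,x)$.

\begin{claim}\label{cl:global}
There is an absolute constant $C_0$ with $|G(z)-z/2|\leq C_0$. Moreover, $G'\geq1/2$ on $(v,v+1)$. The image of the strip $v-1\leq\re z\leq v$ has distance at least $1/C_0$ from $c+j$ for all $j\neq0$.
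\end{claim}
\begin{proof}
The function $g(z):=G(z)-z/2$ is $2$-periodic, and $\im g$ is bounded and harmonic. We have $Z'\subset\overline{\D_2}$ and $\operatorname{diam}Z\geq1/2$, so the lifts of $Z'$ have uniformly bounded height. Thus $0\leq\im g\leq C$, and in particular $g'\geq0$ on $(v,v+1)$.

By reflection, $g'$ is uniformly bounded on the line $\re z=v+1/2$. By periodicity, it decays exponentially along this line. So the curve $\gamma(y):=G(v+1/2+iy)$ is uniformly Lipschitz and has bounded real part. It starts in $[c+1/4,c+3/4]$ and satisfies $\im\gamma(y)\geq y/2$. Hence it stays at a definite distance from $c+\Z$. Since $G$ maps the strip $v-3/2\leq\re z\leq v+1/2$ between $\gamma-1$ and $\gamma$, the claim follows.
\end{proof}

\subsection*{Real bounds}
An interval of \emph{level $n$} is one of combinatorial length $\ell_n$. Let $d_n(x)$ be the Euclidean length of the level $n$ interval with left endpoint $x$.

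We use the Uniform Bounds Theorem \cite[Theorem 1.1]{DL}. Let $I\subset\partial Z$ be an interval of level $n$, and let $3I$ be its union with the two adjacent intervals of level $n$. The theorem says that the curves outside $Z$ joining $I$ to $\partial Z\setminus3I$ have extremal width bounded by an absolute constant.

\begin{claim}\label{cl:real}
There is an absolute constant $L>1$ such that, for $n\geq5$, adjacent intervals of level $n$ have length ratio at most $L$. Consequently, there are absolute constants $C$ and $\mu<1$ with
\[ L^{-2q_{n+1}}/(2q_{n+1})\leq d_n(x)\leq C\mu^{2n}. \]
\end{claim}
\begin{proof}
For $n\geq5$, the intervals $3I$ and $F^{-1}(3I)$ are disjoint modulo $1$. Since $(F^{-1})'\geq1/2$, it follows that $|3I|\leq2/3$. If a neighbor of $I$ were much shorter than $I$, then the semicircles around this neighbor would form a wide family joining $I$ to the complement of $3I$. This proves the first statement.

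The lower bound holds because $2q_{n+1}$ consecutive intervals of level $n$ cover the circle. The upper bound holds because $\ell_{n+2}<\ell_n/2$, so that $d_{n+2}(x)\leq\frac{L}{L+1}d_n(x)$.
\end{proof}

Fix an absolute $n_0\geq5$ such that $\ell_n<1/20$ and $d_n<1/4$ for $n\geq n_0$. Set $o_n(x):=x+id_n(x)$. Call two points of $\Hh$ \emph{close} if their hyperbolic distance is $\lesssim1$.

\begin{claim}\label{cl:whitney}
Let $n\geq n_0$. For $x\in[v,v+1]$, the point $G(o_n(x))$ is close to $o_n(F^{-1}(x))$. If $\Phi$ is the pullback along $x$ for $s\leq q_{n+1}$ steps, then $\Phi(o_n(x))$ is close to $o_n(F^{-s}(x))$.
\end{claim}
\begin{proof}
Suppose first that $\Phi$ is real on the interval $T$ of combinatorial radius $2\ell_n$ about $x$. Then the conclusion follows from Claim \ref{cl:real} and Koebe's theorem, for any number of steps.

For a single step, we can always reach this situation by moving $x$ a combinatorial distance of at most $2\ell_n$. This replaces $o_n(x)$ and $o_n(F^{-1}(x))$ by close points. Since $G$ does not increase hyperbolic distances, the first statement follows.

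In general, $F^{-i}(T)$ meets $v+\Z$ for at most five values $i<q_{n+1}$. So $\Phi$ is a composition of at most eleven maps of the two types just treated.
\end{proof}

Let $\Phi_i$ be the pullback along $c$ for $i$ steps, and let $x_i:=\Phi_i(c)=\la{-i\vt}$. Let $T_i$ be the component containing $c$ of the complement of $\{\la{j\vt}:1\leq j\leq i\}+\Z$. Then $\Phi_i$ is real on $T_i$, and it is the pullback along any point of $T_i$.

Formulas involving level $n$ are written for the case $q_n\vt>p_n$. The other case is the mirror image, with $G$ and $G_{-1}$ exchanged. Thus
\[ T_{q_n-1}=\la{-\ell_{n-1},\ell_{n-1}+\ell_n}\quad\text{and}\quad T_{q_n}=\la{-\ell_{n-1},\ell_n}. \]
The map $\Gamma_n:=\Phi_{q_n-1}+p_n$ satisfies $\Gamma_n(\la y)=\la{\vt+y-\ell_n}$ on $T_{q_n-1}$. Set $\eps_n:=d_n(v)/d_n(c)$.

\begin{claim}\label{cl:scaling}
For $n\geq n_0+2$, the following hold.
\begin{enumerate}
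\item[(a)] $d_{n-1}(c)\asymp d_n(c)$, $d_{n-1}(v)\asymp d_n(v)$, and $\eps_n\lesssim\mu^n$.
\item[(b)] $G'\asymp1/\eps_n$ on $\la{\vt+\ell_{n+1},\vt+\ell_{n-1}}$, and likewise for $G_{-1}$ to the left of $v$.
\item[(c)] $\la{\ell_{n-1},\ell_{n-1}+\ell_n}$ has length $\asymp d_n(c)$, and $\Gamma_n'\asymp\eps_n$ on $\la{0,\ell_{n-1}}$.
\item[(d)] $\Phi_{q_n}'(c)\asymp1$.
\end{enumerate}
\end{claim}
\begin{proof}
For $n'>n\geq n_0$, set
\[ L_v:=\log\frac{d_n(v)}{d_{n'}(v)}\quad\text{and}\quad L_c:=\log\frac{d_n(c)}{d_{n'}(c)}. \]
Consider the segments $\{v+\rho e^{i\alpha}:d_{n'}(v)<\rho<d_n(v)\}$ with $\pi/8\leq\alpha\leq7\pi/8$. This family has width $3\pi/(4L_v)$. Its images under $G$ and $G_{-1}$ are disjoint, because $G_{-1}(z)=G(z-1)$ and $G$ is injective. By Claim \ref{cl:whitney}, both image families join points close to $o_{n'}(c)$ to points close to $o_n(c)$. So they cross a half-annulus about $c$ with logarithmic ratio of radii at least $L_c-C$. Comparing widths gives $L_v\geq\frac32(L_c-C)$. That is,
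\begin{equation}\label{eq:power}
\eps_{n'}\lesssim\eps_n\bigl(d_{n'}(c)/d_n(c)\bigr)^{1/2}.
\end{equation}
Together with Claim \ref{cl:real}, this shows that $\eps_n\lesssim\mu^n$.

By Claim \ref{cl:whitney}, $\im\Gamma_{n+1}(o_n(c))\asymp d_n(v)$. Hence $\Gamma_{n+1}'(c)\gtrsim\eps_n$ by \eqref{eq:julia}. On the other hand, Koebe's quarter theorem on $\la{-\ell_{n+1},\ell_{n+1}}$ gives $\Gamma_{n+1}'(c)\lesssim\eps_{n+1}$. So $\eps_n\lesssim\eps_{n+1}$, and \eqref{eq:power} forces $d_{n+1}(c)\asymp d_n(c)$ and $\eps_{n+1}\asymp\eps_n$. This proves (a), and also that $\Gamma_n'(c)\asymp\eps_n$.

Part (b) follows from (a) and Koebe's theorem. For (c), note that $o_n(c)$ and $o_{n-1}(c)$ are close. Apply Claim \ref{cl:whitney} to $\Phi_{q_{n-1}}$ at levels $n$ and $n-1$. We obtain
\[ d_n(\la{\ell_{n-1}})\asymp d_{n-1}(\la{\ell_{n-1}})\asymp d_{n-1}(c). \]
Thus $\la{0,\ell_{n-1}}$ has definite space on both sides in $T_{q_n-1}$, and Koebe's theorem gives (c). Part (d) follows from (b), (c) and the chain rule.
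\end{proof}

\subsection*{Complex bounds}
Fix an integer $R\geq2C_0+10$. By Claim \ref{cl:global}, all branches preserve the strip $0\leq\im z\leq R$. For $\kappa\in(0,1)$, let
\[ S:=\{w:\kappa|w-c|\leq\im w\leq R\}. \]

\begin{claim}\label{cl:stolz}
There is $\kappa\gtrsim1$ such that $G(w)\in S$ whenever $v-1\leq\re w\leq v$ and $0\leq\im w\leq R$.
\end{claim}
\begin{proof}
By continuity, we may assume that $w\in\Hh$. Let $\xi:=\re G(w)$. If $\xi\notin c+\Z$, write $\xi=G(x)$ with $x$ in an even interval. The disk of radius $\dist(x,v+\Z)$ about $x$ does not contain $w$. So Koebe's quarter theorem gives
\[ \im G(w)\geq\tfrac14G'(x)\dist(x,v+\Z)\gtrsim\dist(\xi,c+\Z). \]
Here we used Claim \ref{cl:scaling} for $x$ near $v+\Z$, and $G'\geq1/2$ elsewhere. By Claim \ref{cl:global}, $G(w)$ is at bounded distance from $c$ and at definite distance from the rest of $c+\Z$. The claim follows.
\end{proof}

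The map $\Lambda_n:=G\circ\Gamma_n$ is real on $N_n:=\la{\ell_n,\ell_{n-1}+\ell_n}$, where it sends $\la y$ to $\la{y-\ell_n}$. By Claim \ref{cl:scaling},
\begin{equation}\label{eq:lambda}
\Lambda_n'\asymp1\quad\text{on }\la{\ell_n+\ell_{n+1},\ell_{n-1}}.
\end{equation}
If $a_{n+1}\geq3$, let $M_n:=\la{2\ell_n,\ell_{n-1}}$. There is $\eta\gtrsim1$ such that the $2\eta d_n(c)$-neighborhood of $M_n$ in $\overline\Hh$ lies in $D(N_n)$.

\begin{claim}\label{cl:saddle}
There is $A\geq3$, with $A\lesssim1$, such that the following holds for $n\geq n_0+2$. If $a_{n+1}>A$, then $\Lambda_n$ has a fixed point in $\Hh$ within distance $\eta d_n(c)$ of $M_n$.
\end{claim}
\begin{proof}
Otherwise, take counterexamples with $a_{n+1}\to\infty$, where $\vt$ and $n$ may vary. Rescale so that $c=0$ and $d_n(c)=1$. By \eqref{eq:lambda} and Koebe's theorem, a subsequence of the maps $\Lambda_n$ converges near the limit of the intervals $M_n$. The limit map is not the identity, since $\Lambda_n$ moves $\la{2\ell_n}$ by a definite amount.

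The interval $M_n$ has bounded length and contains $a_{n+1}-2$ consecutive intervals of level $n$. So the limit map has a fixed point in the limit interval. By Hurwitz's theorem, the maps $\Lambda_n$ have fixed points converging to it. These are not real, and they come in conjugate pairs. This is a contradiction.
\end{proof}

Now fix $n_1\geq n_0+4$ with $q_{n_1-2}>R$. Let
\[ B:=\{w:|\re w-c|\leq R,\ 0\leq\im w\leq R\}. \]

\begin{claim}\label{cl:main}
Let $m\geq n_1+2$ and $k:=q_m+q_{m-1}-1$. Then $|\Phi_k(w)-x_k|\lesssim\eps_m$ for all $w\in B$.
\end{claim}
\begin{proof}
By the maximum principle, we may assume that $w\in\partial B\setminus\{c\}$. Write $w_i:=\Phi_i(w)$. By Claim \ref{cl:global}, $|w_i-x_i|\lesssim1$ for all $i$.

Up to translations, $\Phi_k=\Gamma_{m-1}\circ\Phi_{q_m}$. So $\Phi_k'(c)\asymp\eps_m$ by Claim \ref{cl:scaling}. Also $\Phi_i'(c)\gtrsim1$ if $i<q_{n_1}$, or if $i=q_n$ with $n\geq n_1$. By \eqref{eq:julia}, it is therefore enough to show that
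\begin{equation}\label{eq:good}
\hd(w_i,x_i)\lesssim1\quad\text{for one such time } i\leq k.
\end{equation}
For $w$ on the top side of $B$, this holds with $i=0$. So let $w$ lie on one of the other three sides.

The times at which $T_i\neq T_{i-1}$ will be called \emph{cuts}. Those with $i\geq q_{n_1}$ have the form
\[ i=q_{n-1}+jq_n,\qquad 1\leq j\leq a_{n+1},\qquad n\geq n_1-1. \]
At such a cut, we translate $x_i$ and $w_i$ by the same integer so that $x_i=\la{\ell_{n-1}-j\ell_n}$. We call the cut a \emph{reset} if then $w_i\in S$.

\smallskip\noindent\emph{Step 1: we may assume that there is a reset $i\leq k$.}
Define real points $u_i$ as follows. Let $u_0:=\re w$. To obtain $u_{i+1}$, apply to $u_i$ the branch that is applied to $x_i$ if $u_i$ lies in an even interval, and take the corresponding root otherwise. Let $\Delta_i>0$ be the combinatorial distance between $u_i$ and $x_i$.

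We have $\Delta_0\leq R$. At each step, either $\Delta_{i+1}<1$ or $\Delta_{i+1}\leq\Delta_i-1$. So $\Delta_i<1$ for $i\geq R$. From then on, the only change to $F^i(u_i)$ in step $i$ is that it moves to a point of $\la{(i+1)\vt}+\Z$, if there is one between it and $c$. By the choice of $n_1$, it follows that
\begin{equation}\label{eq:shadow}
F^i(u_i)\in\overline{T_i}\qquad\text{for } i\geq q_{n_1}.
\end{equation}

Let $\mathcal I$ be the set of $i\leq k$ for which $u_i\in c+\Z$ and $w_i\in S+(u_i-c)$. If $\mathcal I$ is empty, then $w$ is real. By Claim \ref{cl:stolz}, its orbit enters no odd interval before time $k$. So $w_k=u_k$, and \eqref{eq:shadow} gives $|w_k-x_k|\lesssim d_m(v)\leq\eps_m$.

Suppose next that $i:=\max\mathcal I<q_{n_1}$. As long as $u_{i+s}$ stays in even intervals, we have $\Delta_{i+s}\equiv\pm i\vt\pmod 1$, and hence $\Delta_{i+s}\geq\ell_{n_1-1}$. By \eqref{eq:shadow}, this fails at time $s_0:=q_{n_1+1}$. So there is a first $s$, with $i+s<s_0$, for which $u_{i+s}$ lies in an odd interval.

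If $w_i$ belonged to $D(T_{s_0})+(u_i-c)$, then $\re w_{i+s}$ would lie in the same odd interval, by \eqref{eq:julia}. Claim \ref{cl:stolz} would then give $i+s+1\in\mathcal I$, contrary to the choice of $i$. Thus $|w_i-u_i|\gtrsim1$. Hence $\im w_i\gtrsim1$, and \eqref{eq:good} holds.

In the remaining case, $\mathcal I$ contains some $i\geq q_{n_1}$. By \eqref{eq:shadow}, $F^i(u_i)$ is then an endpoint of $T_i$ that lies in $\la{i\vt}+\Z$. So $i$ is a reset.

\smallskip\noindent\emph{Step 2: the last reset.}
Let $i=q_{n-1}+jq_n$ be the last reset with $i\leq k$. Then $i\leq q_m$ and $n\leq m-1$. We show that we may assume
\begin{equation}\label{eq:away}
|w_i-c|\gtrsim d_n(c).
\end{equation}

If $j<a_{n+1}$, then the next $q_n$ steps are given by $\Lambda_n$. If $w_i$ belonged to $D(T_{q_n})$, then $\re\Gamma_n(w_i)$ would lie in $(v-1,v)$, and $i+q_n$ would be a later reset. So \eqref{eq:away} holds.

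Now let $j=a_{n+1}$, so that $i=q_{n+1}$. If $n\leq m-3$, then the next $q_{n+2}$ steps are given by $\Lambda_{n+2}$. The same argument shows that $w_i\notin D(T_{q_{n+2}})$, which again gives \eqref{eq:away}. If $n=m-2$ or $n=m-1$, then $w_k$ is $\Gamma_m(w_i)$ or $\Gamma_{m-1}(w_i)$, respectively. In these two cases the claim follows from \eqref{eq:julia} at the point $c$, because $\hd(w_i,c)\lesssim1$.

\smallskip\noindent\emph{Step 3: from the last reset to time $q_{n+1}$.}
By \eqref{eq:away} and the definition of $S$,
\begin{equation}\label{eq:horo}
|w_i-z|^2\lesssim\im w_i\qquad\text{whenever } |z-c|\lesssim d_n(c).
\end{equation}
Set $w':=w_{q_{n+1}}=\Lambda_n^{a_{n+1}-j}(w_i)$ and $x':=x_{q_{n+1}}=\la{\ell_{n+1}}$. If $a_{n+1}\leq A$, then \eqref{eq:julia}, \eqref{eq:lambda} and \eqref{eq:horo} give $\hd(w',x')\lesssim1$, which is \eqref{eq:good}.

Otherwise, let $p$ be the fixed point from Claim \ref{cl:saddle}. Since $\Lambda_n$ does not increase the hyperbolic distance to $p$,
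\[ \frac{|w'-\bar p|^2}{\im w'}\leq\frac{|w_i-\bar p|^2}{\im w_i}\lesssim1. \]
If $w'\notin D(N_n)$, then $|w'-\bar p|\geq\eta d_n(c)$. Hence $|w'-x'|\lesssim|w'-\bar p|$, and \eqref{eq:good} holds.

Finally, suppose that $w'\in D(N_n)$. Then $\Gamma_n(w')\in D(\la{\vt,\vt+\ell_{n-1}})$, while $\Gamma_n(x')$ lies to the left of $v$. So the next branch is $G_{-1}$, and $q_{n+1}+q_n$ is a reset by Claim \ref{cl:stolz}. By the choice of $i$, this is possible only if $n=m-1$. In that case $w_k=\Gamma_n(w')$, and $|w_k-x_k|\lesssim d_m(v)\leq\eps_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:confined}]
Define $\Psi_\vt$ and $\tau_\vt$ for $f$ as in the Introduction. Choose the lift $\Theta\colon\Hh\to\Hh$ with $\psi\circ\Theta=\Psi_\vt\circ E$ for which $G(\Theta(2z))=\Theta(z)$. Then
\[ G_j(\Theta(z))=\Theta((z+j)/2). \]
By Claim \ref{cl:global}, $|\Theta(z)-z|\leq\frac12|\Theta(2z)-2z|+C_0$. Since $\Theta(z)-z$ is bounded for $\im z\geq1$, iterating this inequality gives $|\Theta(z)-z|\leq2C_0$.

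Let $\Xi_k$ be the pullback along $F^k(v)$ for $k$ steps. It uses the branches $G_j$ with $j=\lfloor i\vt\rfloor$, for $i=k,\dots,1$. By \eqref{eq:tau},
\begin{equation}\label{eq:xi}
\Xi_k(\Theta(z))=\Theta\bigl(\tau_\vt(0)+2^{-k}(z-\tau_\vt(k\vt))\bigr).
\end{equation}
Write $\mathcal B(x,\delta):=\{z:|\re z-x|<\delta,\ 0<\im z<\delta\}$.

Let $k_m:=q_m+q_{m-1}-1$. An integer translate of $F^{k_m}(v)$ lies in $T_{k_m}$, so $\Xi_{k_m}$ is conjugate to $\Phi_{k_m}$ by an integer translation. Also $|\tau_\vt(k\vt)-F^k(v)|\leq5$ for all $k$. By the choice of $R$, the same translation takes $\Theta(\mathcal B(\tau_\vt(k_m\vt),1))$ into $B$. So Claims \ref{cl:scaling} and \ref{cl:main}, with \eqref{eq:xi}, give
\begin{equation}\label{eq:value}
|\Theta(z)-v|\leq C_1\mu^m\qquad\text{for } z\in\mathcal B(\tau_\vt(0),2^{-k_m}),
\end{equation}
where $C_1\lesssim1$.

Now fix $k$ and $N$. Choose $n\geq n_0$ with $q_{n+1}>k$, and set
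\[ \rho:=\min\bigl\{2^{-N}/20,\ L^{-2q_{n+1}}/(2q_{n+1})\bigr\}. \]
By Claim \ref{cl:real}, $\Xi_k$ is real on the interval of radius $\rho$ about $F^k(v)$. Its derivative there is at least $2^{-k}$. By Koebe's quarter theorem, the image of the half-disk over this interval contains the half-disk of radius $2^{-k}\rho/4$ about $v$.

Choose $m\geq n_1+2$ with $C_1\mu^m<2^{-k}\rho/4$, and set $\delta:=2^{-k_m}$. Since $\Xi_k$ is injective, \eqref{eq:xi} and \eqref{eq:value} show that
\[ |\Theta(z)-F^k(v)|<\rho\qquad\text{for } z\in\mathcal B(\tau_\vt(k\vt),\delta). \]
Applying $E$, we see that $\varphi_\vt^{-1}\circ\Psi_\vt\circ E$ maps $\mathcal B(\tau_\vt(k\vt),\delta)$ into a disk of radius $2^{-N}$ centered on the unit circle.

Finally, let $\vt\to\theta$ as in Theorem \ref{thm:H}(c). Eventually the numbers $q_{n+1}$ and $k_m$ agree with those of $\theta$, so $\delta$ does not depend on $\vt$. We have $\tau_\vt(k\vt)\to\tau(k\theta)$ and $\Psi_\vt\to\Psi$. By the kernel theorem, $\varphi_\vt^{-1}\to\varphi^{-1}$ locally uniformly on $\C\setminus H$. Hence $\varphi^{-1}(Q(t_k,\delta))$ lies in a closed disk of radius $2^{-N}$ centered on the unit circle.

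We may take $L$, $C_1$ and $\mu$ to be rational. Then $\delta$ is computed from $k$, $N$ and the continued fraction of $\theta$. This completes the proof.
\end{proof}

\end{document}
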